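\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\let\leq\leqslant
\let\geq\geqslant

\title{Largest graphs of given diameter and maximum degree on surfaces of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many vertices can a graph of maximum degree $\Delta$ and diameter $D$ have if it embeds in a surface of Euler genus $g$? We answer this question asymptotically in the range between the sphere and the Moore bound. Write $q=\Delta-1$. We first prove that the order is $O(q^{\lfloor D/2\rfloor}+\sqrt{gq^{D-1}})$, with an absolute constant and for all values of the parameters. For each $D$, this is optimal up to a constant factor until it meets the Moore bound. We then find the leading constant for every genus outside the critical windows $g=\Theta(\Delta^j)$ with $j\not\equiv D\pmod 2$. The constant changes at each window. The same proof gives the minimum number of edges in a graph of given order, maximum degree and diameter, a problem of Erd\H{o}s and R\'enyi, asymptotically and outside similar windows. The upper bounds come from a reduction to a walk counting problem in a random minor, which we solve exactly.
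\end{abstract}

\section{Introduction}

\paragraph*{The degree diameter problem.}
Let $n_{\Delta,D}$ be the largest order of a graph with maximum degree at most $\Delta$ and diameter at most $D$. Throughout the paper, $\Delta\geq3$ and $q:=\Delta-1$. A breadth-first search gives the \emph{Moore bound}
$$n_{\Delta,D}\leq 1+\Delta(1+q+\dots+q^{D-1}).$$
Cames van Batenburg and Korsky \cite{CK26} recently proved that $n_{\Delta,D}=(1+o(1))\Delta^D$ for every fixed $D$, as conjectured by Bollob\'as. The survey \cite{MS13} covers the earlier history.

\paragraph*{The degree diameter problem on surfaces.}
For a surface $\Sigma$ of Euler genus $g$, let $n_{\Delta,D}(\Sigma)$ be the same maximum, taken over the graphs that embed in $\Sigma$. On the sphere it is close to the square root of the Moore bound \cite{FHS95}. For large $\Delta$, its value on the sphere was found by Hell and Seyffarth \cite{HS93} for $D=2$ and by Tishchenko \cite{Tis12} for every even $D$; the leading term is $\frac32q^{D/2}$. Dailly, Darmon, Giocanti, Hilaire and Valicov \cite{DDGHV} obtained the value $\frac92\Delta+O(1)$ for $D=3$. They also suggested that reductions like theirs should apply to larger diameters and to other sparse classes, which is the starting point of this paper.

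Much less is known on other surfaces. Knor and \v{S}ir\'a\v{n} \cite{KS97} showed that for $D=2$ and large $\Delta$, a fixed surface behaves like the sphere. \v{S}iagiov\'a and Simanjuntak \cite{SS04} proved the upper bound $O((g+1)Dq^{\lfloor D/2\rfloor})$. For even $D$ and large $\Delta$, Pineda-Villavicencio and Wood \cite{PW15} improved it to $O(\sqrt{(g+1)D}\,q^{D/2})$. The factor depending on $D$ was removed by Nevo, Pineda-Villavicencio and Wood, at a cost in the genus.

\begin{theorem}[\cite{NPW16}]\label{thm:npw}
For large $\Delta$, the number $n_{\Delta,D}(\Sigma)$ is $O((g+1)q^{D/2})$ if $D$ is even, and $O((g^{3/2}+1)q^{(D-1)/2})$ if $D$ is odd.
\end{theorem}

In the other direction, attaching trees to an embedded complete graph gives about $\sqrt{6g}\,q^{(D-1)/2}$ vertices when $D$ is odd and $\Delta$ is large \cite{FP14}.

\paragraph*{Our results.}
Our first result has no assumption on the parameters.

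\begin{theorem}\label{thm:uniform}
There is an absolute constant $C$ such that for all $\Delta\geq3$, all $D\geq1$ and every surface $\Sigma$ of Euler genus $g$,
$$n_{\Delta,D}(\Sigma)\leq C\left(q^{\lfloor D/2\rfloor}+\sqrt{g\,q^{D-1}}\right).$$
\end{theorem}

Our main result gives the leading constant. Set $c_1:=\frac12$, and for $k\geq2$ set
$$c_k:=\inf_{0<\lambda<1}\frac{2-\lambda}{2\lambda^{k-2}(1-\lambda)^2}\quad(k\text{ odd}),\qquad
c_k:=\inf_{0<\lambda<1}\frac{1}{\lambda^{k/2-1}(1-\lambda)^2}\quad(k\text{ even}).$$
Let $\gamma_k:=c_k/2$ for even $k$, let $\gamma_3:=2$, and let $\gamma_k:=c_k/3$ for odd $k\neq3$. The first values are as follows.
$$\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\\hline
c_k&1/2&1&(11+5\sqrt5)/4&27/4&20.00\ldots&16\\
\gamma_k&1/6&1/2&2&27/8&6.66\ldots&8
\end{array}$$
We write $a\ll b$ for $a=o(b)$.

\begin{theorem}\label{thm:main}
Let $\Delta\to\infty$. The diameter $D\geq2$ and the surface $\Sigma$, of Euler genus $g$, may depend on $\Delta$.
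\begin{enumerate}[(i)]
\item If $D$ is even and $g\ll\Delta$, then $n_{\Delta,D}(\Sigma)=(\frac32+o(1))\,q^{D/2}$.
\item Fix $k\geq1$. If $D\geq k$, $D\equiv k\pmod2$ and $\Delta^{k-1}\ll g\ll\Delta^{k+1}$, then
$$n_{\Delta,D}(\Sigma)=(1+o(1))\sqrt{g\,q^{D-1}/\gamma_k}.$$
\item For fixed $D$, we have $n_{\Delta,D}(\Sigma)=(1+o(1))\Delta^D$ if and only if $g\geq(\frac16-o(1))\Delta^{D+1}$.
\end{enumerate}
\end{theorem}

For fixed $D$, this covers every genus except the \emph{windows} $g=\Theta(\Delta^j)$ with $j\in\{D+1,D-1,D-3,\dots\}$ and $j\geq0$. We count bounded genus as the window $j=0$. We do not determine the leading constant inside the windows, but we do obtain the order of magnitude everywhere.

\begin{corollary}\label{cor:theta}
For every $D\geq2$, with constants depending only on $D$,
$$n_{\Delta,D}(\Sigma)=\Theta\left(\min\left\{\Delta^D,\ \Delta^{\lfloor D/2\rfloor}+\sqrt{g\,\Delta^{D-1}}\right\}\right).$$
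\end{corollary}

\paragraph*{Graphs with few edges.}
Erd\H{o}s and R\'enyi \cite{ER62} asked for the minimum number $e_D(n,\Delta)$ of edges in a graph of order $n$, maximum degree at most $\Delta$ and diameter at most $D$. Erd\H{o}s, R\'enyi and S\'os \cite{ERS66} proved that $e_D(n,\Delta)\geq(1-o(1))n^2/\Delta^{D-1}$ when $n\ll\Delta^D$. The order of magnitude in the equivalent problem for graphs of given average degree was found in \cite{PW15}. Our proof yields the following.

\begin{theorem}\label{thm:edges}
Fix $k\geq1$ and let $\Delta\to\infty$. Let $D=k+2i\geq2$, where the integer $i\geq0$ may depend on $\Delta$. If $q^{i+k-1}\ll n\ll q^{i+k}$, then
$$e_D(n,\Delta)-n=(c_k+o(1))\,\frac{n^2}{q^{D-1}}.$$
\end{theorem}

For instance, $e_3(n,\Delta)\sim\frac{11+5\sqrt5}{4}\,n^2/\Delta^2$ when $\Delta^2\ll n\ll\Delta^3$. The case $D=2$ goes back to \cite{ERS66}, as does part of the case $D=3$, $k=1$. Bollob\'as studied $e_D(n,\Delta)$ further in \cite{Bol71}. We could not consult that paper, so we claim no priority for the lower bound in Theorem~\ref{thm:edges} when $i=0$.

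\paragraph*{Overview of the proof of Theorem~\ref{thm:main}.}
Write $D=k+2i$. The extremal graphs consist of a core of diameter $k$, with trees of depth $i$ attached to it. The core has many vertices of small degree, joined by paths through a few vertices of large degree, which we call \emph{hubs}.

For the upper bound, we recover this picture in an arbitrary graph. We show that a typical shortest path has exactly $k-1$ hubs, all in its middle. We then contract the rest of the graph into random Voronoi cells, which gives a minor with far more edges than vertices. As in \cite{DDGHV}, the problem becomes an optimization problem in an auxiliary graph on the same surface. We solve it with the spectral theorem. Random sampling is used as in the probabilistic proof of the crossing lemma. Minors built from balls also appear in \cite{CEV07,BCE21}, where they give bounds uniform in $D$ for each fixed excluded minor.

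For the lower bound, we start from a graph of bounded size and large girth, assembled from complete multipartite pieces. We enlarge it using Vandermonde vectors, a device familiar from Wenger's graphs \cite{Wen91} and from Davydov's covering codes \cite{Dav90}. The enlarged graph joins only some pairs of vertices, but it wastes almost no path. Wilson's decomposition theorem then lets us cover all pairs by copies of it. The graphs of \cite{CK26} are needed only in part (iii).

\paragraph*{Structure of the paper.}
Section~\ref{sec:minor} contains the sampling lemma and the proof of Theorem~\ref{thm:uniform}. Section~\ref{sec:reduction} gives the reduction to weighted walks. In Section~\ref{sec:walks} we solve the walk problem and finish the bounds. The constructions, and the proofs of the remaining statements above, are in Section~\ref{sec:constructions}.

\section{Preliminaries}

\subsection{Basic definitions and notations}
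Graphs are finite and simple. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges. A \emph{geodesic} is a shortest path, with a direction. In a graph of maximum degree at most $\Delta$, at most $\Delta q^{r-1}$ vertices are at distance exactly $r\geq1$ from a given vertex, and at most $3q^r$ are at distance at most $r$.

The \emph{cycle rank} of a connected graph $G$ is $e(G)-v(G)+1$. It is at least $e(\Gamma)-v(\Gamma)$ for every minor $\Gamma$ of $G$. To \emph{identify} two vertices is to merge them and then delete loops and multiple edges.

\subsection{Surfaces}
We use the following standard facts, for which see \cite{MT01}.
\begin{enumerate}[(S1)]
\item If $G$ embeds in a surface of Euler genus $g$, then every minor $\Gamma$ of $G$ satisfies $e(\Gamma)\leq3v(\Gamma)+3g$. If $\Gamma$ is bipartite, then $e(\Gamma)\leq2v(\Gamma)+2g$.
\item For $s\geq2$, the graphs $K_s$, $K_{s,s}$ and $K_{s,s,s}$ embed in orientable surfaces of Euler genus at most $s^2/6+2$, $s^2/2$ and $s^2$ respectively \cite{RY68,Rin65,Whi69}.
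\item Suppose that each $G_j$ embeds in an orientable surface of Euler genus $g_j$, and that $G$ is obtained from the disjoint union of the $G_j$ by identifying vertices. Then $G$ embeds in an orientable surface of Euler genus at most $\sum_j(g_j+2v(G_j))$, because each identification needs at most one handle. Similarly, a connected graph of cycle rank $r$ embeds in a surface of Euler genus $2r$.
\item A graph that embeds in an orientable surface of Euler genus $g$ embeds in every surface of larger Euler genus.
\end{enumerate}

\subsection{Decompositions}
We need the following special case of Wilson's theorem.

\begin{theorem}[\cite{Wil76}]\label{thm:wilson}
Let $R$ be a nonempty graph without isolated vertices. For every sufficiently large $t\equiv1\pmod{2e(R)}$, the edges of $K_t$ can be partitioned into copies of $R$.
\end{theorem}

\section{Minor extraction}\label{sec:minor}

In this section, $G$ is a graph of order $n$ and maximum degree at most $\Delta$ that embeds in a surface of Euler genus $g$. All implicit constants are absolute.

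\begin{lemma}\label{lem:sample}
Let $0\leq j<\ell$, and let $\mathcal P$ be a family of geodesics $v_0\dots v_\ell$ of $G$, no two of which have the same pair $(v_0,v_\ell)$. Let $S$ be the set of their first vertices. Let $a\geq\max\{1,q^{j-1}\}$ be such that, for each vertex $z$, the paths of $\mathcal P$ with $v_j=z$ have at most $a$ distinct first vertices. Set $b:=q^{\ell-1-j}$. Then
$$|\mathcal P|=O(gab+|S|b+na).$$
\end{lemma}

\begin{proof}
We call the first vertices of the paths \emph{sources} and their last vertices \emph{targets}. A vertex playing both roles is treated as two different objects. We cut each path into two \emph{segments}: $v_0\dots v_j$ belongs to its source, and $v_{j+1}\dots v_\ell$ belongs to its target. The vertices $v_{j-h}$ and $v_{j+1+h}$ have \emph{rank} $h$ in this path. An object $X$, other than the source and the target of $P$, \emph{threatens} $P$ if some vertex of rank $h$ in $P$ lies with rank at least $h$ in a segment belonging to $X$.

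Fix a vertex $z$. For $h\geq1$, at most $3q^{j-h}$ sources own a segment in which $z$ has rank at least $h$. For $h=0$, there are at most $a+3q^{j-1}\leq4a$ such sources. Each rank occurs at most twice in a path, so each path is threatened by at most $8a+12q^{j-1}\leq20a$ sources. In the same way, it is threatened by at most $2\sum_{h\geq0}3bq^{-h}\leq12b$ targets.

Select each source with probability $p:=1/(80a)$ and each target with probability $p':=1/(48b)$, independently. A path \emph{survives} if its source and its target are selected and no selected object threatens it. This happens with probability at least $pp'/2$.

We claim that segments of surviving paths that belong to different objects are disjoint. Suppose that $z$ lies in such segments of $P$ and $P'$, belonging to $X\neq X'$, with ranks $h\leq h'$. As $X'$ is selected, it does not threaten $P$. So $X'$ is the end of $P$ other than $X$. If $X'$ is the source of $P$, then $z$ is at distance more than $j$ from $X'$, and cannot lie in a segment belonging to $X'$. The case where $X'$ is the target is symmetric.

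The segments of surviving paths that belong to one object form a connected subgraph. Contracting these subgraphs gives a minor with at most one vertex for each selected object, and with a separate edge for each surviving path. Taking expectations in (S1), we get $\frac12pp'|\mathcal P|\leq3(p|S|+p'n)+3g$, as required.
\end{proof}

For $\eta>0$ and $j\geq1$, let $Z_j(\eta)$ be the set of vertices $z$ such that at least $\eta q^j$ vertices are at distance exactly $j$ from $z$. From now on, we fix one geodesic for each ordered pair of vertices of $G$ in the same component.

\begin{lemma}\label{lem:three}
Let $\ell\geq1$, and assume that $\eta q$ exceeds a suitable absolute constant.
\begin{enumerate}[(a)]
\item There are $O(gq^{\ell-1}+nq^{\lfloor\ell/2\rfloor})$ ordered pairs of distinct vertices at distance at most $\ell$.
\item We have $|Z_j(\eta)|=O(\eta^{-1}(g/q+n/q^j))$.
\item For $1\leq j<\ell$, the number of fixed geodesics $v_0\dots v_\ell$ with $v_j\notin Z_j(\eta)$ is
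$$O(\eta gq^{\ell-1}+nq^{\ell-1-j}+\eta nq^j).$$
\end{enumerate}
Part (a) does not need the assumption on $\eta q$.
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{lem:sample} to the fixed geodesics of length $\ell$, with $j=\lfloor(\ell-1)/2\rfloor$ and $a=3q^j$. Then sum the resulting bounds over all lengths up to $\ell$.

For (b), write $Z=Z_j(\eta)$. Apply Lemma~\ref{lem:sample} to the fixed geodesics of length $j$ that start in $Z$, cut after their first vertex, with $a=1$. This gives $|Z|\eta q^j=O(gq^{j-1}+|Z|q^{j-1}+n)$. The middle term is absorbed by the left-hand side.

For (c), apply Lemma~\ref{lem:sample} with $a=\eta q^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If $G$ has diameter at most $D$, then Lemma~\ref{lem:three}(a) gives $n(n-1)=O(gq^{D-1}+nq^{\lfloor D/2\rfloor})$.
\end{proof}

The same tools show that, for even diameter, a genus $o(\Delta)$ does not change the planar leading term.

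\begin{lemma}\label{lem:even}
If $\Delta\to\infty$, $g\ll\Delta$ and $G$ has diameter at most $2r$, then $n\leq(\frac32+o(1))q^r$.
\end{lemma}

\begin{proof}
We may assume that $n\geq q^r$, and Theorem~\ref{thm:uniform} gives $n=O(q^r)$. Fix a small $\eta>0$ and let $Z:=Z_r(\eta)$. For a vertex $y$, let $A(y)$ be the set of vertices of $Z$ at distance exactly $r$ from $y$. By Lemma~\ref{lem:three}, $|Z|=O(1/\eta)$, and all but $(O(\eta)+o(1))n^2$ pairs $(y,y')$ satisfy $A(y)\cap A(y')\neq\emptyset$.

We first show that only $o(n)$ vertices have $|A(y)|\geq3$. Fix distinct $z_1,z_2,z_3\in Z$, and let $Y$ be the set of vertices at distance $r$ from all three. For $y\in Y$, let $S_y$ be the union of three geodesics from $y$ to $z_1,z_2,z_3$, without their last vertices. Draw an arc from $y$ to $y'$ if $S_y\cap S_{y'}$ has a vertex that is at least as close to $y'$ as to $y$. Each out-degree is at most $\sum_{h<r}9q^h\leq18q^{r-1}$. Hence at least $u:=|Y|/(36q^{r-1}+1)$ of the sets $S_y$ are pairwise disjoint. They give a $K_{3,\lceil u\rceil}$ minor, so $u\leq2g+6$ by (S1). Thus $|Y|=o(n)$.

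Let $y$ be uniformly random among the vertices with $|A(y)|\leq2$, and write $A=A(y)$. Two independent copies of $A$ are disjoint with probability at most $\varepsilon=O(\eta)+o(1)$, and we may assume that $\varepsilon\leq1/100$. Each vertex belongs to $A$ with probability at most $\mu=(1+o(1))q^r/n$. It suffices to show that $\mu\geq\frac23-4\varepsilon$, so assume that $\mu\leq\frac23$.

Some value of $A$ is disjoint from $A$ with probability at most $\varepsilon$. Since $\mu<1-\varepsilon$, this value is a pair $\{a,b\}$. With probability at least $1-\mu-\varepsilon\geq\frac14$, the set $A$ contains $a$ but not $b$, and the same holds with $a$ and $b$ exchanged. So some value containing $a$ but not $b$ is disjoint from $A$ with probability at most $4\varepsilon$. This value must be a pair $\{a,c\}$, and then
$$\Pr[A=\{b,c\}]\geq1-\mu-5\varepsilon\geq\tfrac14.$$
It follows that $\{b,c\}$ is disjoint from $A$ with probability at most $4\varepsilon$, so $\Pr[A=\{a,c\}]\geq1-\mu-5\varepsilon$ as well. Considering the vertex $c$, we get $\mu\geq2(1-\mu-5\varepsilon)$, which concludes the proof.
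\end{proof}

\section{Reduction to weighted walks}\label{sec:reduction}

In this section, $k\geq1$ is fixed, $\Delta\to\infty$, and $D=k+2i\geq2$. The graph $G$ has order $n$, maximum degree at most $\Delta$ and diameter at most $D$. We assume that
\begin{equation}\label{eq:range}
q^{i+k-1}\ll n\ll q^{i+k},\qquad\text{and we set}\qquad x:=n^2/q^{D-1}.
\end{equation}
This is equivalent to $nq^{-i}\ll x$ and $xq^{i-1}\ll n$. We also assume that $G$ embeds in a surface of Euler genus $g=O(x)$.

A \emph{weighted graph} is a pair $(H,f)$, where $f\colon V(H)\to\mathbb R_{\geq0}$ satisfies $\deg_H(u)+f(u)\leq\Delta$ for every vertex $u$. One should think of $f(u)$ as a number of edges leaving $H$ at $u$. For $k\geq2$, with $A$ the adjacency matrix of $H$, we set
$$W_k(H,f):=\Delta^{1-k}\,f^{\mathsf T}A^{k-2}f.$$

\begin{theorem}\label{thm:reduction}
For every fixed $\varepsilon>0$, there is a random minor $\Gamma$ of $G$ with $\mathbb E\,v(\Gamma)=o(x)$ and with the following properties.
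\begin{enumerate}[(a)]
\item If $k=1$, then $\mathbb E\,e(\Gamma)\geq(\frac12-\varepsilon-o(1))x$.
\item If $k\geq2$, then there is a (non-random) weighted graph $(H,f)$ with $H\subseteq\Gamma$ and $W_k(H,f)\geq(1-\varepsilon-o(1))x$. Moreover, each $u\in V(H)$ has on average at least $(1-\varepsilon-o(1))f(u)$ neighbours in $V(\Gamma)\setminus V(H)$, uniformly in $u$.
\end{enumerate}
\end{theorem}

\subsection{Locating the hubs}
Fix a small $\eta>0$. The \emph{hubs} are the vertices of
$$Z:=Z_{i+1}(\eta)\cup\dots\cup Z_{i+k-1}(\eta),$$
so there is no hub when $k=1$. By Lemma~\ref{lem:three}(b), $|Z|=O(x/(\eta q))$. We call an ordered pair of vertices \emph{good} if its fixed geodesic $v_0\dots v_D$ has length $D$ and its hubs are exactly $v_{i+1},\dots,v_{i+k-1}$.

\begin{claim}\label{clm:good}
At least $(1-O(\eta)-o(1))n^2$ ordered pairs are good.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:three}(a), the number of pairs at distance less than $D$ is $O(gq^{D-2}+nq^{i+k-1})=o(n^2)$. By Lemma~\ref{lem:three}(c), for each $j\in\{i+1,\dots,i+k-1\}$, the number of fixed geodesics of length $D$ with $v_j\notin Z$ is
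$$O(\eta gq^{D-1}+nq^{i+k-1})=(O(\eta)+o(1))n^2.$$
Finally, at most $3q^i|Z|=o(n)$ vertices are within distance $i$ of a hub. So only $o(n^2)$ geodesics have a hub among their first or last $i+1$ vertices.
\end{proof}

Let $H:=G[Z]$ and $G':=G-Z$. For a hub $u$, let $U(u)$ be the set of vertices $y$ for which $u$ has a neighbour $w\notin Z$ with $d_{G'}(w,y)=i$. Set $f(u):=|U(u)|/q^i$. Each such $w$ has at most $q$ neighbours in $G'$, so it contributes at most $q^i$ vertices to $U(u)$. Hence $(H,f)$ is a weighted graph.

Suppose that $k\geq2$. The geodesic of a good pair $(y,y')$ contains a walk $u_0\dots u_{k-2}$ in $H$ with $y\in U(u_0)$ and $y'\in U(u_{k-2})$. So there are at most $q^{2i}\Delta^{k-1}W_k(H,f)$ good pairs, and Claim~\ref{clm:good} gives
\begin{equation}\label{eq:W}
W_k(H,f)\geq(1-O(\eta)-o(1))\,x.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:reduction}}
Fix a large constant $L$ and let $p:=\min\{1,Lq^{-i}\}$. Give the vertices of $G'$ independent labels, uniform in $[0,1]$. The vertices with label at most $p$ are the \emph{centres}. Assign each vertex of $G'$ to its nearest centre in $G'$, breaking ties in favour of the smallest label, and delete the components of $G'$ without a centre.

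The \emph{cell} of a centre is the set of vertices assigned to it. It is connected: if $w$ is assigned to $y$, then so is every vertex of a geodesic of $G'$ from $w$ to $y$. Let $\Gamma$ be obtained by contracting each cell. Then $H\subseteq\Gamma$ and $\mathbb E\,v(\Gamma)\leq|Z|+Lnq^{-i}=o(x)$.

Let $w,y$ be at distance $i$ in $G'$. If $i=0$, then $p=1$ and $w$ lies in the cell of $y$. If $i\geq1$, then $w$ lies in the cell of $y$ as soon as the following conditions hold:
\begin{itemize}
\item $y$ has a label $\xi\leq p$;
\item all other vertices at distance $i$ from $w$ have labels larger than $\xi$;
\item all vertices at distance less than $i$ from $w$ have labels larger than $p$.
\end{itemize}
This event has probability at least
\begin{equation}\label{eq:cell}
(1-p)^{3q^{i-1}}\int_0^p(1-\xi)^{\Delta q^{i-1}-1}\,d\xi\ \geq\ (1-e^{-L}-o(1))\,q^{-i}.
\end{equation}
Suppose that $k\geq2$. For a hub $u$, we sum over $y\in U(u)$ and find that $u$ is adjacent on average to at least $(1-e^{-L}-o(1))f(u)$ cells. Together with \eqref{eq:W}, this proves (b) when $\eta$ is small and $L$ is large.

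Now let $k=1$, so that $i\geq1$. Let $(y,y')$ be a good pair, and let $ww'$ be the middle edge of its geodesic. Note that $d(y,w')=d(y',w)=i+1$. So, once the labels of $y$ and $y'$ are given, the conditions above for $(w,y)$ and for $(w',y')$ are lower bounds on the labels of other vertices. Since $1-\max\{\xi,\xi'\}\geq(1-\xi)(1-\xi')$, the probability that both sets of conditions hold is at least the square of the bound \eqref{eq:cell}. In that case, $y$ and $y'$ are centres with adjacent cells. There are at least $(\frac12-O(\eta)-o(1))n^2$ good unordered pairs, and (a) follows. \qed

\section{Walks in weighted graphs}\label{sec:walks}

The next result does not depend on the previous sections. For $X\subseteq V(H)$, we write $f(X):=\sum_{u\in X}f(u)$, and we let $\partial X$ be the set of edges of $H$ with exactly one endvertex in $X$.

\begin{theorem}\label{thm:walks}
Let $(H,f)$ be a weighted graph with vertex set $V$, let $k\geq2$, and write $W=W_k(H,f)$.
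\begin{enumerate}[(a)]
\item If $k$ is odd, then $f(V)+e(H)\geq c_kW$.
\item If $k=3$, then $f(V)\geq4W$.
\item If $k$ is even, then some $X\subseteq V$ satisfies $f(X)+|\partial X|\geq c_kW$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may discard the components of $H$ on which $f$ vanishes. Set $d(u):=\deg_H(u)+f(u)\in(0,\Delta]$, and let $M$ be the diagonal matrix with entries $\sqrt{d(u)}$. Let $P:=M^{-1}AM^{-1}$ and $\psi:=M^{-1}f$.

The symmetric matrix $P$ is similar to $M^{-2}A$. This matrix is substochastic, and each component has a row with sum less than $1$. Hence the eigenvalues of $P$ lie in $(-1,1)$. Let $\rho$ be the spectral measure of $\psi$, that is, the nonnegative measure on these eigenvalues with $\langle\psi,F(P)\psi\rangle=\int F\,d\rho$ for every function $F$. Summing over the walks of $H$, we have
\begin{equation}\label{eq:moment}
\int\lambda^{k-2}\,d\rho=\sum_{u_0\dots u_{k-2}}\frac{f(u_0)f(u_{k-2})}{d(u_0)\cdots d(u_{k-2})}\geq W.
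\end{equation}
The definition of $d$ gives $(I-P)M\mathbf 1=\psi$. Therefore
\begin{equation}\label{eq:size}
f(V)=\langle\psi,M\mathbf 1\rangle=\int\frac{d\rho}{1-\lambda},\qquad
2e(H)=\langle M\mathbf 1,PM\mathbf 1\rangle=\int\frac{\lambda\,d\rho}{(1-\lambda)^2}.
\end{equation}

For odd $k$, we have $\frac{2-\lambda}{2(1-\lambda)^2}\geq c_k\lambda^{k-2}$ on $(-1,1)$. This is the definition of $c_k$ when $\lambda>0$, and it is trivial otherwise. Integrating it and using \eqref{eq:moment} and \eqref{eq:size} proves (a). The inequality $\frac1{1-\lambda}\geq4\lambda$ proves (b) in the same way.

For (c), define $\varphi\colon V\to\mathbb R$ by $M\varphi=(I+P)^{-1}\psi$. This means that
$$d(u)\varphi(u)=f(u)-\sum_{w\in N_H(u)}\varphi(w)\qquad\text{for all }u\in V.$$
We claim that $|\varphi|\leq1$. Otherwise, let $u$ maximize $|\varphi|$. The equation forces $f(u)=0$, and forces every neighbour of $u$ to maximize $|\varphi|$ too. Then $f$ vanishes on the component of $u$, a contradiction.

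Put each vertex $u$ in $X$ with probability $(1+\varphi(u))/2$, independently. Then
\begin{align*}
\mathbb E f(X)&=\frac12\int\left(\frac1{1-\lambda}+\frac1{1+\lambda}\right)d\rho=\int\frac{d\rho}{1-\lambda^2},\\
\mathbb E|\partial X|&=\frac14\left(\mathbf 1^{\mathsf T}A\mathbf 1-\varphi^{\mathsf T}A\varphi\right)
=\frac14\int\left(\frac{\lambda}{(1-\lambda)^2}-\frac{\lambda}{(1+\lambda)^2}\right)d\rho=\int\frac{\lambda^2\,d\rho}{(1-\lambda^2)^2}.
\end{align*}
The sum is $\int(1-\lambda^2)^{-2}\,d\rho$. The definition of $c_k$, applied to $\lambda^2$, gives $(1-\lambda^2)^{-2}\geq c_k\lambda^{k-2}$, and \eqref{eq:moment} concludes the proof.
\end{proof}

\begin{corollary}\label{cor:lower}
Fix $k\geq1$, let $\Delta\to\infty$ and $D=k+2i\geq2$, and assume \eqref{eq:range}. Let $G$ have order $n$, maximum degree at most $\Delta$ and diameter at most $D$. Then $G$ has cycle rank at least $(c_k-o(1))x$, and every surface in which it embeds has Euler genus at least $(\gamma_k-o(1))x$.
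\end{corollary}

\begin{proof}
In a sequence of counterexamples to either statement, $G$ embeds in a surface of Euler genus $O(x)$, by (S3). So Theorem~\ref{thm:reduction} applies, with $\varepsilon$ as small as we like.

By Theorem~\ref{thm:reduction}(a), or by Theorem~\ref{thm:walks}(a) and (c), we have $\mathbb E\,e(\Gamma)\geq(c_k-O(\varepsilon)-o(1))x$. Since $\mathbb E\,v(\Gamma)=o(x)$, this gives the bound on the cycle rank. By (S1), it also gives the bound on the genus for odd $k\neq3$.

In the remaining cases, we apply the bipartite bound of (S1) to the edges of $\Gamma$ between a set $X\subseteq V(H)$ and $V(\Gamma)\setminus X$. For $k=3$ we take $X=V(H)$, and by Theorem~\ref{thm:walks}(b) there are on average at least $(4-O(\varepsilon)-o(1))x$ such edges. For even $k$ we take $X$ from Theorem~\ref{thm:walks}(c), and there are on average at least $(c_k-O(\varepsilon)-o(1))x$ of them.
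\end{proof}

\section{Constructions}\label{sec:constructions}

\subsection{Building the core}

\begin{theorem}\label{thm:core}
Fix $k\geq1$, and let $\Delta\to\infty$ and $\Delta^{k-1}\ll\nu\ll\Delta^k$. For each of the two properties below, there is a graph that has this property, has maximum degree at most $\Delta$ and diameter at most $k$, and has $(1+o(1))\nu$ vertices, all but $o(\nu)$ of which have degree $o(\Delta)$.
\begin{enumerate}[(a)]
\item It has at most $(c_k+o(1))\nu^2/\Delta^{k-1}$ edges.
\item It embeds in an orientable surface of Euler genus at most $(\gamma_k+o(1))\nu^2/\Delta^{k-1}$.
\end{enumerate}
\end{theorem}

For $k=1$ we take a complete graph and use (S2). We now assume that $k\geq2$, and set $m:=k-2$. It suffices to prove the theorem with an arbitrarily small fixed error added to $c_k$ and $\gamma_k$, since this error can then be sent to $0$ slowly.

We fix a small $\varepsilon>0$, a rational $\alpha\in(0,1)$, a large integer $s$, and then a much larger integer $d$ for which all the numbers below are integers. When $k=2$ we take $\alpha=0$ instead, with the convention $0^0=1$. None of these parameters depends on $\Delta$.

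\paragraph*{The base graph.}
A \emph{piece} is a copy of $K_{s,s}$ or $K_{s,s,s}$ in which each part has type $\mathsf T$, $\mathsf A$ or $\mathsf B$. Vertices of type $\mathsf T$ are \emph{terminals}, and the others are \emph{hubs}. The base graph $Y$ is a union of pieces. Each terminal lies in exactly one piece, and the hubs are distributed as follows.
\begin{itemize}
\item If $k$ is even, each hub of type $\mathsf A$ lies in $(1-\alpha)d/s$ pieces $\mathsf{TA}$ and $\alpha d/s$ pieces $\mathsf{AB}$. Each hub of type $\mathsf B$ lies in $d/s$ pieces $\mathsf{AB}$.
\item If $k$ is odd and $\alpha\geq\frac12$, each hub has type $\mathsf A$, and lies in $(1-\alpha)d/s$ pieces $\mathsf{TAA}$ and $(2\alpha-1)d/(2s)$ pieces $\mathsf{AAA}$.
\item If $k$ is odd and $\alpha<\frac12$, each hub has type $\mathsf A$, and lies in $\alpha d/s$ pieces $\mathsf{TAA}$ and $(1-2\alpha)d/s$ pieces $\mathsf{TA}$.
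\end{itemize}
We also require the incidence graph between vertices and pieces to have girth more than $4k$. To obtain this, choose the numbers of hubs and pieces so that the counts agree, and assign the hubs to the places in the pieces arbitrarily. Then replace the resulting incidence multigraph by a finite cover of large girth. Every hub of $Y$ has degree $d$, and every hub of type $\mathsf A$ is adjacent to exactly $(1-\alpha)d$ terminals.

A \emph{route} is a walk $\tau u_0\dots u_m\tau'$ in $Y$, where $\tau,\tau'$ are terminals, the $u_j$ are hubs, and consecutive edges lie in different pieces. By the girth condition, the $k$ edges of a route lie in distinct pieces, $\tau\neq\tau'$, and a route is determined by $(\tau,\tau')$. Let $R$ be the graph on the terminals in which $\tau\tau'$ is an edge if some route goes from $\tau$ to $\tau'$. It has no isolated vertex.

Let $h$ be the number of hubs of type $\mathsf A$. When we build a route edge by edge, the condition on the pieces excludes at most $2s$ choices at each step. So, up to factors that tend to $1$ as $d\to\infty$,
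\begin{align*}
e(Y)&=hd(1-\alpha/2),&2e(R)&\approx hd^k(1-\alpha)^2\alpha^m&&\text{if $k$ is odd},\\
e(Y)&=hd,&2e(R)&\approx hd^k(1-\alpha)^2\alpha^{m/2}&&\text{if $k$ is even}.
\end{align*}
Therefore the ratio $d^{k-1}e(Y)/(2e(R))$ tends, as $d\to\infty$, to
\begin{equation}\label{eq:ratio}
c_k(\alpha):=\frac{2-\alpha}{2\alpha^m(1-\alpha)^2}\quad(k\text{ odd}),\qquad
c_k(\alpha):=\frac1{\alpha^{m/2}(1-\alpha)^2}\quad(k\text{ even}).
\end{equation}

\paragraph*{Lifting the base graph.}
Let $N$ be a prime with $N=(1-\varepsilon+o(1))\Delta/d$. As $\Delta\to\infty$, we may give the pieces $P$ distinct elements $\theta_P\in\mathbb F_N$. Set $w_P:=(1,\theta_P,\dots,\theta_P^{m-1})\in\mathbb F_N^m$, so that any $m$ of these vectors form a basis. We also give the hubs $u$ distinct elements $\sigma_u\in\mathbb F_N$.

The \emph{lift} of $Y$ has a \emph{fibre} $\{u\}\times\mathbb F_N^m$ for each hub $u$, and a \emph{class} $\{\tau\}\times\mathbb F_N^m\times\mathbb F_N$ for each terminal $\tau$. For each piece $P$ and each $(z,\xi)\in\mathbb F_N^m\times\mathbb F_N$, it contains the copy of $P$ given by
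$$\tau\mapsto(\tau,z,\xi),\qquad u\mapsto(u,\,z+\sigma_u\xi\,w_P).$$
A vertex in the fibre of $u$ lies in exactly $N$ copies of each piece containing $u$, so its degree is at most $dN$. A vertex in a class has degree at most $2s$.

\begin{claim}\label{clm:lift}
If $\tau\tau'\in E(R)$, then every vertex in the class of $\tau$ is within distance $k$ of every vertex in the class of $\tau'$.
\end{claim}

\begin{proof}
Let $\tau u_0\dots u_m\tau'$ be the route, and let $P_j$ be the piece containing $u_{j-1}u_j$. The two given vertices have neighbours of the form $(u_0,y)$ and $(u_m,y')$ respectively. Since $\sigma_{u_{j-1}}\neq\sigma_{u_j}$, the vertices $(u_{j-1},z)$ and $(u_j,z')$ are adjacent whenever $z'-z$ is a multiple of $w_{P_j}$. The pieces $P_1,\dots,P_m$ are distinct, so $y'-y$ is a linear combination of $w_{P_1},\dots,w_{P_m}$. This gives a walk of length $m$ from $(u_0,y)$ to $(u_m,y')$.
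\end{proof}

\paragraph*{Covering all pairs.}
Choose $t\equiv1\pmod{2e(R)}$ with $t=(1+o(1))\nu/N^{k-1}$. The assumption on $\nu$ gives $1\ll t\ll\Delta$. Take $t$ disjoint sets $T_1,\dots,T_t$ of $N^{k-1}$ vertices each. By Theorem~\ref{thm:wilson}, we can partition the edges of $K_t$ into copies of $R$.

For each copy of $R$, take a new lift of $Y$, and identify its classes with the corresponding sets $T_j$. For each $j$, take one more lift, and identify each of its classes with $T_j$. By Claim~\ref{clm:lift}, any two vertices of $T:=\bigcup_jT_j$ are now within distance $k$. Each of them has degree $O(t)=o(\Delta)$.

The number of vertices outside $T$ is $O(t^2N^{k-2})=o(\nu)$. We identify them with distinct vertices of $T$. The resulting graph has vertex set $T$, diameter at most $k$, and maximum degree at most $dN+o(\Delta)\leq\Delta$. All but $o(\nu)$ of its vertices have degree $o(\Delta)$.

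\paragraph*{Counting edges and handles.}
Our graph is obtained from a disjoint union of pieces by identifying vertices. The total number of edges in these pieces is
$$\left(\frac{t(t-1)}{2e(R)}+t\right)N^{k-1}e(Y)=\frac{1+o(1)}{(1-\varepsilon)^{k-1}}\cdot\frac{d^{k-1}e(Y)}{2e(R)}\cdot\frac{\nu^2}{\Delta^{k-1}}.$$
Since $c_k(\alpha)$ can be made arbitrarily close to $c_k$, this proves (a).

By (S2) and (S3), a piece contributes $\frac12+O(1/s)$ per edge to the Euler genus if it is bipartite, and $\frac13+O(1/s)$ per edge if it is tripartite. For even $k$ all pieces are bipartite, and we obtain the constant $c_k/2$. For odd $k$ and $\alpha\geq\frac12$ all pieces are tripartite, and we obtain the constant $c_k(\alpha)/3$.

For odd $k$, differentiating shows that $c_k(\alpha)$ is minimized at the root in $(0,1)$ of $\alpha^2-3\alpha+\frac{2m}{m+1}$. This root exceeds $\frac12$ when $m\geq3$, so we obtain $c_k/3$ for odd $k\geq5$. For $k=3$ we take $\alpha=\frac12$, and $c_3(\frac12)/3=2$. This proves (b), and completes the proof of Theorem~\ref{thm:core}. \qed

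\subsection{Proofs of the main results}
Let $D=k+2i$, and consider a graph given by Theorem~\ref{thm:core}. If $i\geq1$, we attach a tree of depth $i$ to each of its vertices of degree $o(\Delta)$, in such a way that all non-leaf vertices of these trees have degree $\Delta$. This changes neither the genus nor the cycle rank. We obtain a graph of diameter at most $D$ with $(1+o(1))\nu q^i$ vertices, uniformly in $i$. We call it the \emph{extension} of the core.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The upper bound is Lemma~\ref{lem:even}. For the lower bound, we use the usual planar construction. Start from a triangle, and give each pair of its vertices $\lfloor(\Delta-2)/2\rfloor$ new common neighbours. To each of these, attach a largest possible tree of depth $D/2-1$. There are $(\frac32+o(1))q^{D/2}$ vertices, and each is within distance $D/2$ of two vertices of the triangle.

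(ii) For the lower bound, fix $\varepsilon>0$. Take the extension of the core given by Theorem~\ref{thm:core}(b) with $\nu=(1-\varepsilon)\sqrt{g\Delta^{k-1}/\gamma_k}$. It embeds in $\Sigma$ by (S4). This bound and Theorem~\ref{thm:uniform} show that $n:=n_{\Delta,D}(\Sigma)$ is $\Theta(\sqrt{gq^{D-1}})$, so $n$ satisfies \eqref{eq:range}. The upper bound then follows from Corollary~\ref{cor:lower}.

(iii) Consider a graph of diameter at most $D$ and order $(1-o(1))\Delta^D$. The Moore count from any vertex shows that its minimum degree is $(1-o(1))\Delta$. So (S1) gives $g\geq(\frac16-o(1))\Delta^{D+1}$.

Conversely, let $Q$ be a prime power and $s:=(Q+1)^D$. The graph constructed in \cite[Section~3]{CK26} has diameter $D$ and $(1+o(1))s^{2D}$ vertices as $Q\to\infty$. It is a union of cliques of order $s$, and each vertex lies in $s$ of them. So its maximum degree is less than $s^2$. By (S2) and (S3), it embeds in an orientable surface of Euler genus at most $(\frac16+o(1))s^{2D+2}$. It remains to choose a prime $Q$ with $s^2=(1-\varepsilon+o(1))\Delta$, for arbitrarily small $\varepsilon>0$.
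\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:theta}]
Let $F$ be the minimum in the statement. The upper bound follows from Theorem~\ref{thm:uniform} and the Moore bound. Suppose that $n_{\Delta,D}(\Sigma)/F\to0$ along some sequence. Then $\Delta\to\infty$. Since trees give $n_{\Delta,D}(\Sigma)\geq q^{\lfloor D/2\rfloor}$, we also have $F\gg\Delta^{\lfloor D/2\rfloor}$.

Set $g':=\min\{g,\Delta^{D+1}\}$, so that $F=\Theta(\sqrt{g'\Delta^{D-1}})$. Along a subsequence, $\Delta^{k-1}\ll g'=O(\Delta^{k+1})$ for some $1\leq k\leq D$ with $k\equiv D\pmod2$. Let $\omega\to\infty$ slowly, and apply Theorem~\ref{thm:main}(ii) to an orientable surface of Euler genus about $g'/\omega$. By (S4), we get $n_{\Delta,D}(\Sigma)=\Omega(F/\sqrt\omega)$. This is a contradiction if $\omega$ grows slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
The lower bound is Corollary~\ref{cor:lower}. For the upper bound, fix a small $\varepsilon>0$. Take the extension of the core given by Theorem~\ref{thm:core}(a) with $\nu=(1+\varepsilon)n/q^i$. It has at least $n$ vertices, and its cycle rank is at most $(c_k+O(\varepsilon)+o(1))x$.

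If $i\geq1$, we delete leaves of the attached trees until $n$ vertices remain. If $i=0$, we identify disjoint pairs of vertices of degree $o(\Delta)$ instead. Neither operation increases the diameter, and in the second case the number of edges does not increase either.
\end{proof}

\section{Further discussion}

\paragraph*{Inside the windows.}
The construction needs $1\ll t\ll\Delta$. When $t$ is bounded, Wilson's theorem is not available, and the answer depends on finite configurations. The fractional matching problem of \cite{DDGHV} is of this kind: it governs the window of bounded genus for $D=3$ on the sphere. When $t$ is of order $\Delta$, the vertices of $T$ have enough neighbours to serve as hubs themselves. It would be interesting to know whether the leading constant has a limit, as a function of $g/\Delta^j$, in each window.

\paragraph*{Fixed degree.}
Theorem~\ref{thm:uniform} also applies when $\Delta$ is fixed and $D$ and $g$ grow, whereas our constructions need a large degree. Suppose that the lower bound of Corollary~\ref{cor:theta} held with $q$ in place of $\Delta$ and with a constant independent of $D$. Then we would have $n_{\Delta,D}=\Omega(q^D)$ for fixed $\Delta$. This is not known: random regular graphs \cite{BV82} miss it by a factor of order $D$.

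\end{document}
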